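\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\restrict}{\restriction}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Free}{Free}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Games, Growth Rates, and Equivariant Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Marks's theorem that in any Borel partition of the
shift of a free product of countable groups, indexed by the factors, some
piece contains a copy of the shift of the corresponding factor, embedded by
a continuous equivariant Borel reduction. We also prove the version for free
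parts. The reduction is defined by a single recursion and verified by
comparing growth rates, in place of the original forcing and counting
argument. The only outside result we use is Borel determinacy.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

In this paper, we give a simpler proof of the two partition theorems on
which Marks's study of uniform universality and of ultrafilters on quotient
spaces is based \cite[Theorems 1.1 and 1.2]{MarksUU}.

A countable group $\Gamma$ acts on any product space $Z^\Gamma$ by the
\define{left shift}, $(\gamma \cdot x)(\delta) = x(\gamma^{-1}\delta)$. If
$\Delta \leq \Gamma$, then a function $f$ from a $\Delta$-space to a
$\Gamma$-space is \define{$\Delta$-equivariant} if $f(\delta \cdot x) =
\delta \cdot f(x)$ for all $x$ and all $\delta \in \Delta$. It is a
\define{reduction} of the orbit equivalence relation of $\Delta$ to that of
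$\Gamma$ if for all $x$ and $x'$,
\[x' \in \Delta \cdot x \iff f(x') \in \Gamma \cdot f(x).\]

\begin{thm}[Marks]\label{main}
  Let $\Gamma$ be the free product of countable groups $\{\Gamma_i\}_{i \in
  I}$, where $I \leq \omega$, and let $\{A_i\}_{i \in I}$ be a Borel
  partition of $(\cantor)^\Gamma$. Then for some $j \in I$ there is a
  continuous $\Gamma_j$-equivariant injection $f \from (\cantor)^{\Gamma_j}
  \to (\cantor)^\Gamma$ with $\ran(f) \subseteq A_j$ which reduces the orbit
  equivalence relation of $\Gamma_j$ to that of $\Gamma$.
\end{thm}

The second theorem concerns the \define{free part} $\Free(Z^\Gamma)$, which
consists of the points of $Z^\Gamma$ with trivial stabilizer.

\begin{thm}[Marks]\label{main_free}
  Let $\Gamma$ be as above, and let $\{A_i\}_{i \in I}$ be a Borel partition
  of $\Free((\cantor)^\Gamma)$. Then for some $j \in I$ there is a
  continuous $\Gamma_j$-equivariant injection $f \from
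  \Free((\cantor)^{\Gamma_j}) \to \Free((\cantor)^\Gamma)$ with $\ran(f)
  \subseteq A_j$ which reduces the orbit equivalence relation of $\Gamma_j$
  to that of $\Gamma$.
\end{thm}

Both theorems imply Borel determinacy over a weak base theory
\cite[Theorem 1.3]{MarksUU}, so its use cannot be avoided. The proof in
\cite{MarksUU} has three parts. We keep the first, and replace the other two.

The first part is a game, going back to \cite[Lemma 2.1]{MarksDet}, in which
a winning strategy is played against shifted copies of itself to produce an
equivariant function. Our Lemma~\ref{some_winner}, and clauses (2) and (3) of
the recursion in Lemma~\ref{reduction}, are this argument of Marks
\cite[Lemmas 2.5 and 2.7]{MarksUU}. Streamlined and modified versions of it
appear in \cite{MarksNote,CJMST,BCGGRV}, with applications mainly to Borel
combinatorics. We know of no earlier proof that $f$ can be made a reduction
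other than the one in \cite{MarksUU}.

That proof is the second part. It passes to a new family of games whose moves
are blocks of bits, imposes a growth condition on the block lengths, and
forces with finite approximations to a continuous function. The necessary
sets of conditions are shown to be dense by counting the possible replies of
the strategy \cite[Definitions 4.5 and 4.6, Lemma 4.7]{MarksUU}. We instead
use natural numbers as moves, as in \cite{MarksDet}, and record that $x$ lies
in a clopen set $U$ by playing one very large number. If no nearby shift of
$x$ lies in $U$, then the strategy has seen only small numbers, and cannot
reply with one that large. So the orbit of $x$ is determined by the rates of
growth that occur in $f(x)$. The idea of diagonalizing on a neighborhood that
misses finitely many shifts of a point is already in \cite{MarksUU} and
\cite{MarksPoly}, and descends from Slaman and Steel's proof that arithmetic
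equivalence is universal \cite{MSS}. What is new is that one inequality
carries out the whole diagonalization.

The third part extends a partition of the free part to the whole shift, in
such a way that the new points cannot be used. This plan is also Marks's. He
treats separately the orbits in which some factor has a nontrivial stabilizer
\cite[Lemma 2.11]{MarksUU} and the remaining nonfree orbits
\cite[Lemma 2.3]{MarksDet}. In the latter he selects disjoint cycles using a
coloring lemma of Kechris and Miller \cite[Lemma 7.3]{KM}, and then extends
the partition outward from these cycles in infinitely many steps. In
Lemma~\ref{nonfree} we define the partition on all nonfree points at once. We
retain the use of cycles, and the standard device of ranking finite
configurations by countably many Borel labels, but no selection or iteration
is needed.

\subsection{Notation and conventions}

Fix $I \leq \omega$, countable groups $\{\Gamma_i\}_{i \in I}$, and their
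free product $\Gamma$. The groups may be finite or trivial, and pieces of a
partition may be empty. A \define{letter} is a nonidentity element of one of
the $\Gamma_i$. Every element of $\Gamma$ has a unique expression as a
\define{reduced word}: a product of letters in which neighboring letters come
from different factors. Following \cite{MarksUU}, we call it a
\define{$\Gamma_j$-word} if it is not $1$ and its leftmost letter is in
$\Gamma_j$. Thus each element of $\Gamma$ is uniquely of the form
$\gamma\beta$, where $\gamma \in \Gamma_j$ and $\beta$ is not a
$\Gamma_j$-word.

We use Borel determinacy \cite{Martin} in the following form. Suppose each $t
\in \omega$ is assigned to one of two players, who build $y \in \baire$ by
choosing $y(0), y(1), \ldots$ in order, with perfect information. If $A
\subseteq \baire$ is Borel, then either player I has a strategy ensuring $y
\notin A$, or player II has a strategy ensuring $y \in A$. (Inserting dummy
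moves makes the turns alternate.) A strategy is a function $\omega^{<\omega}
\to \omega$, consulted only on its owner's turns.

\section{Games and equivariant reductions}

\subsection{The game}

Call the elements of $\Gamma \times \omega$ \define{cells}, and identify
$(\baire)^\Gamma$ with $\omega^{\Gamma \times \omega}$. The players will fill
in the cells one at a time, so we begin by ordering them.

Fix an injection $r \from \Gamma \to \omega$ such that $r(1) = 0$ and
deleting the leftmost letter of a reduced word decreases $r$. To obtain one,
take any listing of $\Gamma$, and before each word insert those of its proper
final segments which have not yet appeared, shortest first. Now order the
cells $(\alpha,n)$ lexicographically by the triples
\[\bigl(\max(r(\alpha),n),\; n,\; r(\alpha)\bigr).\]
This order has type $\omega$, and the following two properties are immediate.
\begin{enumerate}
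  \item[(a)] If $r(\beta) < r(\alpha)$, then $(\beta,n)$ precedes
  $(\alpha,n)$.
  \item[(b)] If $r(\alpha) \leq n$, then $(\alpha,n)$ has fewer than
  $(n+1)^2$ predecessors. Each of them either precedes $(1,n)$, or is a cell
  $(\beta,n)$ with $r(\beta) < r(\alpha)$.
\end{enumerate}
We write $y \restrict c$ for the finite sequence of values of $y$ at the
predecessors of the cell $c$.

Partition $\omega$ into infinite sets $\{N_i\}_{i \in I}$. Say that
$(\alpha,n)$ \define{belongs to $i$} if $\alpha$ is a $\Gamma_i$-word, or if
$\alpha = 1$ and $n \in N_i$. Every cell belongs to exactly one $i \in I$.

\begin{defn}
  For $j \in I$ and $A \subseteq (\baire)^\Gamma$, the game $G^A_j$ is played
  by writing a natural number in each cell, in the above order. Player I
  fills the cells that belong to $j$, and player II fills all the others.
  Player II wins if the resulting $y \in (\baire)^\Gamma$ is in $A$.
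\end{defn}

\begin{lemma}\label{some_winner}
  If $\{A_i\}_{i \in I}$ is a Borel partition of $(\baire)^\Gamma$, then
  player II has a winning strategy in $G^{A_j}_j$ for some $j \in I$.
\end{lemma}
\begin{proof}
  Otherwise, by Borel determinacy, player I has a winning strategy $\tau_i$
  in $G^{A_i}_i$ for every $i$. Define $y$ recursively by $y(c) = \tau_i(y
  \restrict c)$, where $c$ belongs to $i$. Then $y$ is a play according to
  every $\tau_i$, so it lies in no $A_i$. This is a contradiction.
\end{proof}

\subsection{From a strategy to a reduction}

\begin{lemma}\label{reduction}
  Suppose player II has a winning strategy in $G^A_j$. Then there is a
  continuous $\Gamma_j$-equivariant injection $f \from (\cantor)^{\Gamma_j}
  \to (\baire)^\Gamma$ with $\ran(f) \subseteq A$ which reduces the orbit
  equivalence relation of $\Gamma_j$ to that of $\Gamma$.
\end{lemma}
\begin{proof}
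  Let $X = (\cantor)^{\Gamma_j}$, and let $\{U_n\}_{n \in N_j}$ list the
  clopen subsets of $X$, each infinitely often. Let $\sigma$ be the winning
  strategy. Choose $h \from \omega \to \omega$ so that $h(k) \geq k$, and
  $h(k) \geq \sigma(s)$ for each of the finitely many sequences $s$ whose
  length and entries are all at most $k$. We write $h^m$ for the $m$th
  iterate of $h$, so $k = h^0(k) \leq h^1(k) \leq h^2(k) \leq \cdots$.

  By recursion on the cell $c$, we define a continuous function $x \mapsto
  f(x)(c)$ from $X$ to $\omega$. There are three cases.
  \begin{enumerate}
    \item[(1)] $c = (1,n)$ with $n \in N_j$. Since $X$ is compact, the
    finitely many functions defined so far have a common upper bound $K_n
    \geq (n+1)^2$. Put
    \[f(x)(1,n) = \begin{cases} h^n(K_n) + 1 & \text{if $x \in U_n$,} \\
    0 & \text{otherwise.} \end{cases}\]

    \item[(2)] $c = (\gamma\beta,n)$, where $1 \neq \gamma \in \Gamma_j$ and
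    $\beta$ is not a $\Gamma_j$-word. By (a), the cell $(\beta,n)$ has
    already been treated. Put
    \[f(x)(\gamma\beta,n) = f(\gamma^{-1} \cdot x)(\beta,n).\]

    \item[(3)] $c$ does not belong to $j$. Put $f(x)(c) = \sigma(f(x)
    \restrict c)$.
  \end{enumerate}
  Each clause yields a continuous function, so $f$ is continuous. It is
  injective by (1), since clopen sets separate points. By (3), every $f(x)$
  is a play according to $\sigma$, so $\ran(f) \subseteq A$. The formula in
  (2) holds trivially when $\gamma = 1$ as well, so for all $\gamma, \delta
  \in \Gamma_j$ and every $\beta$ that is not a $\Gamma_j$-word,
  \[f(x)(\delta^{-1}\gamma\beta,n) = f(\gamma^{-1}\delta \cdot x)(\beta,n) =
  f(\delta \cdot x)(\gamma\beta,n).\]
  That is, $\delta \cdot f(x) = f(\delta \cdot x)$.

  It remains to show that if $x' \notin \Gamma_j \cdot x$, then $f(x') \notin
  \Gamma \cdot f(x)$. Choose an infinite $N \subseteq N_j$ such that the sets
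  $U_n$ for $n \in N$ form a decreasing sequence with intersection $\{x'\}$.
  We claim that for each $\alpha \in \Gamma$ and each $z \in \Gamma_j \cdot
  x$,
  \begin{equation}
    f(z)(\alpha,n) \leq h^{r(\alpha)}(K_n) \quad \text{for all sufficiently
    large $n \in N$.} \tag{$*$}
  \end{equation}
  The proof is by induction on $r(\alpha)$, for all $z$ simultaneously.

  If $\alpha = 1$, then since $z \neq x'$, we have $z \notin U_n$ and hence
  $f(z)(1,n) = 0$ for large $n \in N$. If $\alpha = \gamma\beta$ is as in
  (2), apply the induction hypothesis to $\beta$ and $\gamma^{-1} \cdot z$.
  For any other $\alpha$, we have $f(z)(\alpha,n) = \sigma(s)$, where $s =
  f(z) \restrict (\alpha,n)$. Suppose $n \in N$ and $n \geq r(\alpha)$. By
  (b), $s$ has length at most $K_n$, and each entry of $s$ is either at most
  $K_n$, or equal to $f(z)(\beta,n)$ for one of the finitely many $\beta$
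  with $r(\beta) < r(\alpha)$. So by the induction hypothesis, for large $n
  \in N$ the length and entries of $s$ are all at most
  $h^{r(\alpha)-1}(K_n)$. The choice of $h$ now gives $(*)$.

  Finally, fix $\alpha \in \Gamma$. For large $n \in N$, using $(*)$ and the
  fact that $x' \in U_n$, we have
  \[(\alpha^{-1} \cdot f(x))(1,n) = f(x)(\alpha,n) \leq h^n(K_n) <
  f(x')(1,n).\]
  Hence $\alpha^{-1} \cdot f(x) \neq f(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The map $a \mapsto 0^{a(0)}\,1\,0^{a(1)}\,1\cdots$ is a continuous
  injection of $\baire$ into $\cantor$. Applying it in each coordinate gives
  a continuous $\Gamma$-equivariant injection $e \from (\baire)^\Gamma \to
  (\cantor)^\Gamma$. Note that $\alpha \cdot e(y) = e(y')$ if and only if
  $\alpha \cdot y = y'$, so $e$ is a reduction. Apply
  Lemmas~\ref{some_winner} and \ref{reduction} to the Borel partition
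  $\{e^{-1}(A_i)\}_{i \in I}$, and compose the resulting function with $e$.
\end{proof}

\begin{remark}
  In Lemma~\ref{reduction} we have $x \in U_n$ if and only if $f(x)(1,n) \neq
  0$. So $x$ is recovered from $f(x)$ by a rule that does not depend on the
  strategy. The corresponding property is needed in \cite{MarksUU} for the
  results on structurable equivalence relations, where it is obtained by
  revisiting the forcing construction \cite[Remark 4.8]{MarksUU}.
\end{remark}

\subsection{The free part}

Theorem~\ref{main_free} follows from Theorem~\ref{main} once we have
distributed the nonfree points suitably among the pieces.

\begin{lemma}\label{nonfree}
  There is a Borel partition $\{B_i\}_{i \in I}$ of $(\cantor)^\Gamma
  \setminus \Free((\cantor)^\Gamma)$ such that no $B_j$ contains a
  $\Gamma_j$-orbit on which $\Gamma_j$ acts freely.
\end{lemma}
\begin{proof}
  A \define{lasso} consists of distinct points $y_0, \ldots, y_m \in
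  (\cantor)^\Gamma$ and letters $\gamma_0, \ldots, \gamma_m$, with $m \geq 0$
  and consecutive letters from different factors, such that
  \[\gamma_k \cdot y_k = y_{k+1} \text{ for $k < m$,} \qquad \gamma_m \cdot
  y_m \in \{y_0, \ldots, y_m\}.\]
  Every nonfree point $y$ lies on a lasso: take a nonempty reduced word that
  fixes $y$, apply its letters to $y$ one at a time from the right, and stop
  when a point is first repeated.

  Fix a countable basis for $(\cantor)^\Gamma$. A \define{pattern} is a
  finite sequence $(\gamma_k,V_k)_{k \leq m}$, where the $\gamma_k$ are
  letters and the $V_k$ are pairwise disjoint basic open sets. A lasso
  \define{has} this pattern if its letters are $\gamma_0, \ldots, \gamma_m$
  and $y_k \in V_k$ for all $k$. Every lasso has at least one pattern. Order
  the patterns in type at most $\omega$, and for each nonfree $y$ let $p(y)$
  be the least pattern of any lasso through $y$. The function $p$ is Borel,
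  since a lasso with given letters is determined by its $k$th point, for any
  $k$. If $p(y) = (\gamma_k,V_k)_{k \leq m}$, then $y \in V_k$ for exactly
  one $k$. Put $y$ in $B_i$, where $\Gamma_i$ is the factor containing this
  $\gamma_k$.

  Suppose $O \subseteq B_j$ is a $\Gamma_j$-orbit. Let $q =
  (\gamma_k,V_k)_{k \leq m}$ be the least value of $p$ on $O$, and take a
  lasso $y_0, \ldots, y_m$ with pattern $q$ that meets $O$. Whenever $y_k \in
  O$, minimality gives $p(y_k) = q$. Since $y_k \in V_k \cap B_j$, it follows
  that $\gamma_k \in \Gamma_j$, and so $\gamma_k \cdot y_k \in O$. This
  cannot happen for $k < m$, as we would then have $y_{k+1} \in O$, putting
  both $\gamma_k$ and $\gamma_{k+1}$ in $\Gamma_j$. So $y_m$ is the only
  point of the lasso in $O$. But $\gamma_m \cdot y_m$ is also in $O$ and on
  the lasso. Hence the letter $\gamma_m \in \Gamma_j$ fixes $y_m$, and
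  $\Gamma_j$ does not act freely on $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_free}]
  Let $\{B_i\}_{i \in I}$ be as in Lemma~\ref{nonfree}, and apply
  Theorem~\ref{main} to the partition $\{A_i \cup B_i\}_{i \in I}$ to obtain
  $j$ and $f$. Suppose $x \in \Free((\cantor)^{\Gamma_j})$. Since $f$ is an
  equivariant injection, $O = f(\Gamma_j \cdot x) \subseteq A_j \cup B_j$ is
  a $\Gamma_j$-orbit on which $\Gamma_j$ acts freely. The set
  $\Free((\cantor)^\Gamma)$ is invariant, contains $A_j$, and is disjoint
  from $B_j$, so either $O \subseteq A_j$ or $O \subseteq B_j$. The second
  alternative is excluded by Lemma~\ref{nonfree}. Thus $f(x) \in A_j$, and
  the restriction of $f$ to $\Free((\cantor)^{\Gamma_j})$ is the required
  function.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCGGRV}
S.~Brandt, Y.-J.~Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n}, and
Z.~Vidny\'anszky, \emph{On homomorphism graphs}, Forum Math. Pi \textbf{12}
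(2024), e10.

\bibitem{CJMST}
C.~T.~Conley, S.~Jackson, A.~S.~Marks, B.~Seward, and R.~D.~Tucker-Drob,
\emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math. Soc.
\textbf{22} (2020). arXiv:1611.02204.

\bibitem{KM}
A.~S.~Kechris and B.~D.~Miller, \emph{Topics in orbit equivalence}, Lecture
Notes in Mathematics 1852, Springer, 2004.

\bibitem{MarksDet}
A.~S.~Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer.
Math. Soc. \textbf{29} (2016), 579--600. arXiv:1304.3830.

\bibitem{MarksUU}
A.~S.~Marks, \emph{Uniformity, universality, and computability theory}, J.
Math. Log. \textbf{17} (2017). arXiv:1606.01976.

\bibitem{MarksPoly}
A.~S.~Marks, \emph{The universality of polynomial time Turing equivalence},
Math. Structures Comput. Sci. \textbf{28} (2018). arXiv:1601.03343.

\bibitem{MarksNote}
A.~S.~Marks, \emph{A short proof that an acyclic $n$-regular Borel graph may
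have Borel chromatic number $n+1$}, unpublished note.

\bibitem{MSS}
A.~S.~Marks, T.~A.~Slaman, and J.~R.~Steel, \emph{Martin's conjecture,
arithmetic equivalence, and countable Borel equivalence relations}, in
Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III,
Cambridge University Press, 2016. arXiv:1109.1875.

\bibitem{Martin}
D.~A.~Martin, \emph{Borel determinacy}, Ann. of Math. (2) \textbf{102}
(1975), 363--371.

\end{thebibliography}

\end{document}
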